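# Deterministic Fully Dynamic Chordality in $O(n\log n)$ Amortised Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a graph with $n$ vertices and $m$ edges is chordal while edges are inserted and deleted. Our algorithms are deterministic and use linear space.

For arbitrary updates, which may take the graph in and out of the class, we obtain amortised update time $O(\Delta\log n)=O(n\log n)$, where $\Delta$ is the maximum degree. To our knowledge, the best previous bound was $O(n+m)$, by recomputation. When updates must preserve chordality, and queries ask whether a proposed update would do so, we obtain amortised time $O(\omega\log^2 n)=O(\sqrt m\log^2 n)$, where $\omega$ is the clique number. The previous bound was $O(n)$, due to Ibarra [SODA'99]. Under the OMv conjecture, neither the exponent of $n$ in the first result nor the exponents of $\omega$ and $m$ in the second can be lowered.

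## 1 Introduction & preliminaries

A graph is *chordal* if it has no *hole*, that is, no induced cycle on four or more vertices. Chordal graphs are the sparsity patterns that admit Gaussian elimination without fill, and in statistics they are the decomposable graphical models. They can be recognised in linear time [16, 18].

In this work we consider the *fully dynamic* recognition problem, which comes in two forms. In the *general model* the updates are arbitrary, and we must report after each one whether the graph is chordal. In the *restricted model* the graph stays chordal, and we must tell which updates are allowed. The restricted model has had an $O(n)$-time algorithm since 1999 [13]. For the general model we know of nothing faster than rerunning a static algorithm, which takes $\Theta(n^2)$ time on dense graphs. We solve the general model in $O(n\log n)$ time and the restricted model in $O(\sqrt m\log^2 n)$ time, and we show that both exponents are conditionally optimal.

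### 1.1 Related Work

Ibarra [13] maintains a clique tree in the restricted model in $O(n)$ time per operation. A variant answers insertion queries in $O(\log^2 n)$ time, but its other operations are no faster. Further algorithms are due to Berry, Sigayret and Spinrad [3], and to Mezzini [15], who has constant query time and $O(n^2)$ update time. Banerjee, Raman and Satti [1] handle deletions in time proportional to the degrees of the endpoints, and prove an $\Omega(\log n)$ cell-probe lower bound. The same operations are the basic steps in selecting and sampling decomposable models [6, 9].

Berry, Heggernes and Villanger [2] maintain a chordal graph under vertex insertions in $O(nm)$ total time. On graphs promised to have treewidth at most $k$, Korhonen's dynamic version of Courcelle's theorem [14] maintains chordality in $f(k)\log n$ amortised time, where $f$ is at least exponential. Thonmay and Morse [19] recently studied how a maximum cardinality search reacts to an edge update, without improving on recomputation in the worst case.

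### 1.2 Our contribution

Let $G$ be a simple graph on a fixed set of $n\ge2$ vertices, initially without edges. We consider the following operations:

- **InsertEdge**$(u,v)$, **DeleteEdge**$(u,v)$: Add or remove the edge $uv$.
- **Chordal**: Is $G$ chordal?
- **CanInsert**$(u,v)$, **CanDelete**$(u,v)$: For chordal $G$, is $G+uv$, respectively $G-uv$, chordal?

In our bounds, $m$, $\Delta$ and $\omega$ are the largest number of edges, degree and clique size reached so far. They need not be known in advance. Initialisation takes $O(n\log n)$ time. In Section 4 we prove

**Theorem A.** *An arbitrary graph can be maintained deterministically in $O(n+m)$ space, with InsertEdge and DeleteEdge in $O(\Delta\log n)$ amortised time and Chordal in constant time.*

In the restricted model, high degrees cost nothing. In Section 5 we prove

**Theorem B.** *A chordal graph and the list of its maximal cliques can be maintained deterministically in $O(n+m)$ space, with CanInsert, CanDelete and all chordality-preserving updates in $O(\omega\log^2 n)$ amortised time.*

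Note that $\omega\le\sqrt{2m}+1$. A short reduction in Section 6 gives

**Theorem C.** *Let $\varepsilon>0$. Unless the OMv conjecture is false, neither model admits a data structure with initialisation time $O(n^{3-\varepsilon})$ and amortised time $O(n^{1-\varepsilon})$ per operation.*

### 1.3 Techniques and challenges

A dynamic planarity algorithm can cope with non-planar graphs by setting offending edges aside [7]. Chordality is not preserved by deleting edges, so we set vertices aside instead. We must then decide whether a vertex $v$ can be put back. This depends on the edges among its neighbours, and there may be $\Theta(n^2)$ of those.

Our main observation is that it suffices to know *how many* such edges there are. We insert the edges of $v$ into the clique tree one at a time, as if each insertion were legal, using only the sizes of separators. Each insertion predicts how many triangles it creates. No prediction is too small, even after an illegal insertion, and all are exact precisely when the resulting graph is chordal. One comparison with the true number of triangles at $v$ therefore verifies the whole sequence. If the vertices set aside are kept on a stack, these numbers are easy to maintain.

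For Theorem B the obstacle is that a deletion splits a node of the clique tree in two, and $\Theta(n)$ neighbours may have to be divided between the halves. We divide the tree into paths and do not store where each path is attached. The attachment is recomputed from its separator when needed.

The criteria for single edge updates in Section 3.2 are known [9, 13]. We include proofs because we need them for trees with non-maximal bags. We store contracted nodes as marked subtrees of a dynamic tree, as Holm and Rotenberg [12] and Christiansen and Rotenberg [5] do for SPQR-trees, and we take the term *critical path* from these papers. The potential in Section 5 is that of Sleator and Tarjan [17].

### 1.4 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words. Logarithms are base 2. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Graphs have *vertices* and trees have *nodes*. In a rooted tree, a node counts as its own ancestor, and a *root path* is a path starting at the root. An edge *hangs* from a root path $P$ if exactly one of its endpoints is on $P$. The subtree below such an edge is a *hanging subtree*.

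## 2 Dynamic Trees and Dictionaries

We first recall the data structures that we use.

**Theorem 2.1** (Sleator and Tarjan [17]). *A forest with $N$ nodes and weighted edges can be stored in $O(N)$ space, with each of the following operations taking $O(\log N)$ time:*

- *Create or destroy an isolated node, insert or remove an edge, or change a weight.*
- *Find the number of edges, or an edge of minimum weight, on the path between two nodes.*
- *Given a path and a constant-time predicate that holds exactly on a non-empty suffix of it, find the first node of that suffix and the edge before it, if any.*

The last operation exposes the path and descends its search tree, which has height $O(\log N)$. When the forest consists of paths, we store each path in an ordinary balanced search tree. This supports the same queries in $O(\log N)$ time, as well as splitting, concatenating, reversing, and finding the first node of the path containing a given node.

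**Theorem 2.2** (Hagerup, Miltersen and Pagh [10]). *A static dictionary on $k$ one-word keys, with $O(k)$ space and constant lookup time, can be built deterministically in $O(k\log k)$ time.*

This result assumes a constant number of precomputed words that depend only on the word size. Sorted arrays may be used instead, at the cost of a factor $O(\log n)$ in our bounds. We also use mergeable heaps with $O(\log n)$ time per operation.

In a rooted tree, the edge from $x$ to its parent is *heavy* if the subtree of $x$ contains more than half of the nodes in the subtree of the parent. Otherwise it is *light*. These terms are unrelated to edge weights.

**Lemma 2.3.** *In a tree with $N$ nodes, a root path contains at most $\log N$ light edges, and at most $\log N+1$ heavy edges hang from it.*

*Proof.* Descending a light edge at least halves the subtree size. A node has at most one heavy edge to a child. Hence, if a heavy edge hangs from a node other than the last, the next edge of the path is light. ∎

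## 3 Clique Trees under Updates

This section contains the graph theory behind both data structures.

### 3.1 Junction trees

**Definition 3.1.** A *junction tree* of a graph $H$ is a tree $T$ in which each node $x$ has a *bag* $B(x)\subseteq V(H)$, such that:

1. Every bag is a clique.
2. Every vertex and every edge of $H$ lies in some bag.
3. For every vertex $v$, the nodes whose bags contain $v$ form a subtree $T_v$.

The *separator* of a tree edge $e=xy$ is $S(e)=B(x)\cap B(y)$, and its *weight* is $|S(e)|$. A node $x$ is *redundant* if some incident edge has weight $|B(x)|$. A *clique tree* is a junction tree without redundant nodes.

We say that a node contains a set if its bag does.

**Theorem 3.2** (see [4, 8]). *A graph is chordal if and only if it has a junction tree. The nodes containing any given clique form a non-empty subtree. The bags of a clique tree are the maximal cliques, each occurring once. There are at most $n$ of them, their total size is $O(n+m)$, and a clique tree can be computed in $O(n+m)$ time.*

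To *absorb* a redundant node $x$, we contract an edge $xy$ of weight $|B(x)|$, keeping the node $y$ and its bag.

**Lemma 3.3.** *Absorbing a node gives a junction tree. It changes no remaining separator and makes no new node redundant.*

*Proof.* As $B(x)\subseteq B(y)$, the result is a junction tree. For another neighbour $x'$ of $x$, the subtree property gives $B(x')\cap B(y)\subseteq B(x)$, so the separator of $xx'$ is unchanged. Only $y$ gains edges, and they have weight at most $|B(x)|$. If one has weight $|B(y)|$, then $B(x)=B(y)$ and $y$ was already redundant. ∎

Thus, given a list that includes all redundant nodes, we obtain a clique tree by visiting each listed node once and absorbing it if it is still redundant. We call this *tidying* the list.

In a rooted junction tree, let $\operatorname{top}(Q)$ be the highest node containing the clique $Q$, and let $\operatorname{top}(v)=\operatorname{top}(\{v\})$. In particular, $\operatorname{top}(\emptyset)$ is the root.

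**Lemma 3.4.** *Let $Q$ be a clique.*

1. *Among the nodes containing $Q$, only $\operatorname{top}(Q)$ lacks a parent edge whose separator contains $Q$.*
2. *Let $v\in Q$ and let $y$ be an ancestor of $\operatorname{top}(Q)$. Then $v\in B(y)$ if and only if $\operatorname{top}(v)$ is an ancestor of $y$. If $Q\neq\emptyset$, then $\operatorname{top}(Q)$ is the lowest of the nodes $\operatorname{top}(v)$, $v\in Q$.*
3. *If $u$ and $v$ are distinct and non-adjacent, and the root contains $u$, then $\operatorname{top}(v)$ contains all their common neighbours.*

*Proof.* Part 1 holds because the nodes containing $Q$ form a subtree.

For part 2, $T_v$ meets the path from the root to $\operatorname{top}(Q)$ exactly in the segment from $\operatorname{top}(v)$ downwards. The lowest of the nodes $\operatorname{top}(v)$ lies in all these segments, so it contains $Q$ and equals $\operatorname{top}(Q)$.

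For part 3, $T_u$ contains the root and avoids $\operatorname{top}(v)$. It therefore lies outside the subtree rooted at $\operatorname{top}(v)$, while $T_v$ lies inside. For a common neighbour $w$, the tree $T_w$ meets both, so it contains $\operatorname{top}(v)$. ∎

### 3.2 Edge updates

**Lemma 3.5.** *Let $uv$ be an edge of a chordal graph $H$, let $X$ be the set of common neighbours of $u$ and $v$, and let $K$ be a maximal clique containing $u$ and $v$. The following are equivalent: $H-uv$ is chordal; $X$ is a clique; $|X|=|K|-2$.*

*Proof.* Two non-adjacent vertices of $X$ form a hole of $H-uv$ together with $u$ and $v$. Conversely, a hole of $H-uv$ has $uv$ as its only chord in $H$. This chord divides it into two chordless cycles of $H$, which must be triangles. Their third vertices are non-adjacent members of $X$.

Finally, $K\subseteq X+u+v$, and by maximality equality holds exactly when $X$ is a clique. ∎

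**Lemma 3.6.** *Let $T$ be a junction tree of $H$, and let $X$ be the set of common neighbours of distinct non-adjacent vertices $u$ and $v$. Let $a$ and $b$ be nodes with $X+u\subseteq B(a)$ and $X+v\subseteq B(b)$, and let $e$ have minimum weight on the path between them. Then $H+uv$ is chordal if and only if $e$ has weight $|X|$.*

*In that case, we get a junction tree of $H+uv$ by removing $e$ and joining a new node with bag $X+u+v$ to $a$ and $b$. Both new edges have weight $|X|+1$.*

*Proof.* Every separator on the path contains $X$. Suppose $S(e)=X$. Removing $e$ disconnects only the subtrees $T_w$ with $w\in X$, and the new node reconnects them. It also extends $T_u$ and $T_v$, and its bag is a clique of $H+uv$. So the result is a junction tree. Its new separators are $X+u$ and $X+v$.

Otherwise, every separator on the path has a vertex outside $X$. Choose one from each. Consecutive choices share a bag, so together with $u$ and $v$ they give a walk from $u$ to $v$ in $H-X$. A shortest such walk is an induced path, and it has at least three edges because it avoids $X$. With $uv$ it forms a hole. ∎

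### 3.3 Adding a vertex by counting

Let $T$ be a junction tree of $H$, rooted at $r$. We wish to add a new vertex $v$ with neighbours $w_1,\dots,w_k$. Put $a_i=\operatorname{top}(w_i)$. We assume that the neighbours are listed *top-down*: for $j<i$, the node $a_i$ is not a proper ancestor of $a_j$. Define
$$X_i=\{w_j : j<i,\ w_jw_i\in E(H)\},\qquad x_i=|X_i|.$$
Then $t=\sum_i x_i$ is the number of edges among the neighbours of $v$. Let $H_i$ be $H$ together with $v$ and the edges $vw_1,\dots,vw_i$.

**Lemma 3.7.** *We have $X_i+w_i\subseteq B(a_i)$. If $H_k$ is chordal, then so is every $H_i$.*

*Proof.* Let $w_j\in X_i$. By Lemma 3.4(2), the lower of $a_j$ and $a_i$ contains both $w_j$ and $w_i$. By the ordering, this node is $a_i$.

In particular, $X_i$ is a clique. It is the set of common neighbours of $v$ and $w_i$ in $H_i$. So by Lemma 3.5, if $H_i$ is chordal then so is $H_{i-1}$. ∎

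The following procedure, the *trial*, imitates Lemma 3.6 without checking anything. It works on a weighted tree and never reads a bag. The nodes $z_0,\dots,z_k$ that it creates are called *new*.

- Obtain $T_0$ from $T$ by joining $z_0$ to $r$ with an edge of weight $0$.
- For $i=1,\dots,k$:
  1. Let $p_i$ be the first new node on the path from $a_i$ to $z_0$ in $T_{i-1}$.
  2. Let $e_i$ be an edge of minimum weight between $a_i$ and $p_i$, and let $y_i$ be its weight.
  3. Obtain $T_i$ by removing $e_i$ and joining $z_i$ to $a_i$ and $p_i$ with edges of weight $y_i+1$.

Each $T_i$ is a tree. No $e_i$ joins two new nodes, so the new nodes always form a subtree. Consequently, the path in $T_{i-1}$ from $a_i$ to any new node passes through $p_i$.

**Lemma 3.8.** *Whether or not $H_k$ is chordal, $y_i\ge x_i$ for all $i$.*

*Proof.* Call two nodes *$s$-linked* in a weighted tree if all edges between them have weight at least $s$. This is an equivalence relation. In step $i$, the two added edges close a cycle on which $e_i$ has minimum weight. Hence nodes that are $s$-linked in $T_{i-1}$ remain so in $T_i$.

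We use induction on $i$. The claim is trivial if $X_i$ is empty. Otherwise, let $j$ be the largest index with $w_j\in X_i$. Since $X_i$ is a clique, $X_i\subseteq X_j+w_j$. This has two consequences.

First, both $a_i$ and $a_j$ contain $X_i$ by Lemma 3.7, so they are $x_i$-linked in $T$. Second, $x_i\le x_j+1\le y_j+1$, so $a_j$ and $z_j$ are $x_i$-linked in $T_j$.

Both relations persist, so $a_i$ and $z_j$ are $x_i$-linked in $T_{i-1}$. The path between them passes through $p_i$ and therefore contains $e_i$. Thus $y_i\ge x_i$. ∎

**Lemma 3.9.** *The graph $H_k$ is chordal if and only if $\sum_i y_i=t$. In that case, setting $B(z_0)=\{v\}$ and $B(z_i)=X_i+w_i+v$ makes $T_k$ a junction tree of $H_k$ with the correct weights.*

*Proof.* Call $T_i$ *correct* if, with these bags, it is a junction tree of $H_i$ and its weights are the sizes of its separators. The tree $T_0$ is correct.

Suppose $T_{i-1}$ is correct. The common neighbours of $w_i$ and $v$ in $H_{i-1}$ are $X_i$. Each $w_j\in X_i$ lies in $B(a_i)$ and in $B(z_j)$, and hence in $B(p_i)$. So $X_i+w_i\subseteq B(a_i)$ and $X_i+v\subseteq B(p_i)$. By Lemma 3.6, $H_i$ is chordal if and only if $y_i=x_i$, and in that case $T_i$ is correct.

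If $\sum_i y_i=t$, then Lemma 3.8 forces $y_i=x_i$ for all $i$. By induction $T_k$ is correct, and so $H_k$ is chordal. Conversely, if $H_k$ is chordal, then every $H_i$ is chordal by Lemma 3.7. The same induction then gives $y_i=x_i$ for all $i$. ∎

## 4 Chordality in General Graphs

We first maintain a non-empty chordal graph $H$, with at most $n$ vertices and $m$ edges, under two vertex operations:

- **Remove**$(v)$: Delete $v$, which is not the only vertex, and return the number of triangles that contained it.
- **TryAdd**$(v,W,t)$: Given $v\notin V(H)$, a set $W\subseteq V(H)$, and the number $t$ of edges within $W$, add $v$ with neighbourhood $W$ if the result is chordal. Otherwise report failure and change nothing.

Writing out the bags changed by one such operation could take quadratic time, so we store them implicitly.

### 4.1 Representing the clique tree

We keep the adjacency lists of $H$ in search trees. A clique tree $T$ of $H$ is represented by a tree $F$, stored by Theorem 2.1, whose nodes we call *cells*. Each node of $T$ is a connected set of cells, joined by edges of weight $\infty$. The other edges of $F$ are the edges of $T$, with their weights. We also store:

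- For each cell, the node it belongs to.
- For each node, a list of its cells, the size of its bag, a *description* of its bag, and a mergeable max-heap of its incident edges, keyed by weight.
- For each vertex, a *home* cell in some node containing it.

The heap tells us whether a node is redundant. To absorb it, we set the weight of the contracted edge to $\infty$, delete that edge from the two heaps, and merge the heaps. We keep the size and description of the surviving bag, and relabel the smaller of the two sets of cells. Apart from relabelling, this takes $O(\log n)$ time. All homes remain valid.

**Describing bags.** Whenever a vertex $v$ is added to $H$, it receives a fresh *name*. With the name we store a *table*: a static dictionary that maps the current name of each neighbour $w_j$ to its index $j$. Names and tables are kept after their vertex is removed.

A description is one of the following:

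- A static dictionary of names.
- A triple $(\hat v,\hat w,i)$. This is used for the node $z_i$ of a successful trial, where $i\geq 1$, and $\hat v$ and $\hat w$ are the names of $v$ and $w_i$ at that time.

**Rebuilding.** At the start, and whenever successful additions have created more than $n+m$ cells since the last rebuild, we discard the representation and rebuild it. We compute a clique tree by Theorem 3.2 and give each node one cell. Every vertex gets a fresh name with a table of all its neighbours, and every bag is described by a dictionary. This takes $O((n+m)\log n)$ time.

A successful addition with $k$ neighbours creates $k+1$ cells and a table of size $k$. Hence the space is $O(n+m)$, names fit in $O(\log n)$ bits, and operations on $F$ take $O(\log n)$ time. Between rebuilds, each cell is relabelled $O(\log n)$ times. Rebuilding and relabelling therefore cost $O(\log n)$ amortised time per cell created.

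**Lemma 4.1.** *Given a vertex $u$ of $H$ and a cell, we can decide in constant time whether the node of that cell contains $u$.*

*Proof.* No operation adds a vertex to an existing bag. Thus $u$ is in a bag exactly when it belonged to that bag at its creation, under its current name $\hat u$. If the description is a dictionary, one lookup decides this.

The adjacency of two vertices does not change while both are in $H$. So two names that were in use simultaneously belonged to adjacent vertices if and only if one is in the table of the other.

Now consider a triple $(\hat v,\hat w,i)$, whose bag was $X_i+w_i+v$. It contains $u$ exactly in three cases: $\hat u=\hat v$; the table of $\hat v$ maps $\hat u$ to $i$; or it maps $\hat u$ to a smaller index, and $\hat u$ and $\hat w$ belonged to adjacent vertices. This takes a constant number of lookups. ∎

**Lemma 4.2.** *Root $T$ at the node of a given cell $\rho$. Given $k$ vertices, we can list them top-down in $O((k+1)\log n)$ time. Within the same time we find, for each of them, a cell of its top node and the parent edge of that node, if any.*

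*Proof.* The cells whose nodes contain a vertex $w$ form a subtree of $F$. They thus form a suffix of the path from $\rho$ to the home of $w$. By Theorem 2.1 and Lemma 4.1, we find the first cell $\alpha(w)$ of this suffix in $O(\log n)$ time. It is the cell of $\operatorname{top}(w)$ closest to $\rho$, and the edge before it is the parent edge.

If $\operatorname{top}(w)$ is a proper ancestor of $\operatorname{top}(w')$, then $\alpha(w)$ is strictly closer to $\rho$ than $\alpha(w')$. Sorting by distance from $\rho$ therefore gives a top-down list. ∎

### 4.2 Implementing the vertex operations

**Lemma 4.3.** *TryAdd$(v,W,t)$ can be implemented in $O((k+1)\log n)$ amortised time, where $k=|W|$.*

*Proof.* Apply Lemma 4.2 to $W$ and any cell $\rho$. Run the trial on $F$, using $\rho$ for $r$, the cell $\alpha(w_i)$ for $a_i$, and one new cell for each $z_i$. Contracting the edges of weight $\infty$ turns this run into a trial on $T$. Indeed, such an edge is never chosen as $e_i$, since the last edge before $p_i$ has finite weight.

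The new cells form a suffix of the path from $\alpha(w_i)$ to $z_0$, so one search finds $p_i$. Each step thus takes $O(\log n)$ time. By Lemma 3.9, comparing $\sum_i y_i$ with $t$ decides the outcome. On failure, we undo the changes to $F$.

On success, we create the name and table of $v$, let $z_0$ be its home, and update the adjacency lists. The node $z_0$ gets size $1$ and a one-element dictionary. Every other $z_i$ gets size $y_i+2$ and its triple. We update the heaps for the $O(k+1)$ edges removed or added.

An old node that gained no edge cannot have become redundant. We therefore finish by tidying the nodes $r,a_1,\dots,a_k,z_0,\dots,z_k$. ∎

**Lemma 4.4.** *Remove$(v)$ can be implemented in $O((k+1)\log n)$ amortised time, where $k$ is the degree of $v$ in $H$.*

*Proof.* Apply Lemma 4.2 to the neighbours of $v$, with the home of $v$ as $\rho$. We claim that $T_v$ consists of the root and the tops of these neighbours.

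Each such top contains $v$ by Lemma 3.4(2). Conversely, let $x$ be a non-root node of $T_v$. Its parent contains $v$. Since $x$ is not redundant, it has a vertex $w$ that its parent lacks. Then $w$ is a neighbour of $v$ with $\operatorname{top}(w)=x$. This proves the claim.

We have thus found all nodes of $T_v$, and also all its edges, which are their parent edges. The nodes containing a given triangle form a non-empty subtree, which has one more node than it has edges. So the number of triangles containing $v$ is
$$\sum_{x\in V(T_v)}\binom{|B(x)|-1}{2}-\sum_{e\in E(T_v)}\binom{|S(e)|-1}{2}.$$

After computing this, we decrease the sizes and weights in $T_v$ by one, and update the heaps and adjacency lists. This gives a junction tree of $H-v$. Nodes outside $T_v$ keep their sizes and incident weights, so it suffices to tidy the nodes of $T_v$. ∎

### 4.3 Setting vertices aside

Now let $G$ be an arbitrary dynamic graph, with its adjacency lists in search trees. We keep a stack $v_1,\dots,v_s$ of distinct vertices, with $v_s$ on top. Each $v_j$ knows its position $j$ and has a counter $t_j$. Let $G_j=G-\{v_1,\dots,v_{j-1}\}$. Between updates, the following invariants hold:

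- **(I-1)** The graph $H=G_{s+1}$ is chordal and is stored as in Section 4.1.
- **(I-2)** Each $t_j$ is the number of triangles of $G_j$ that contain $v_j$.
- **(I-3)** If $s>0$, then $G_s$ is not chordal.

Initially the stack is empty. Induced subgraphs of chordal graphs are chordal, so $G$ is chordal if and only if $s=0$. To insert or delete an edge $uv$, we proceed as follows.

1. If neither $u$ nor $v$ is on the stack, call Remove$(u)$ and push $u$, with the returned value as its counter.
2. Apply the update to $G$. For each common neighbour $w$ of $u$ and $v$ in $G$, let $j$ be the least index with $v_j\in\{u,v,w\}$. Increase $t_j$ by one for an insertion, and decrease it by one for a deletion.
3. While $s>0$, call TryAdd$(v_s,\,N_G(v_s)\cap V(H),\,t_s)$. Pop $v_s$ if the call succeeds, and stop if it fails.

**Lemma 4.5.** *This procedure preserves the invariants and takes $O(\Delta\log n)$ amortised time.*

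*Proof.* The graph $G_j$ depends only on $G$ and the vertices below $v_j$ on the stack. Pushing or popping a vertex therefore does not affect the other counters, and step 1 preserves (I-1) and (I-2).

In step 2 an endpoint of $uv$ is on the stack, so $H$ does not change. A triangle is counted by $t_j$ exactly when $v_j$ is its lowest vertex on the stack, so the counters are updated correctly.

By (I-2), each call in step 3 receives the correct count, and it succeeds exactly when $G_s$ is chordal. This preserves (I-1) and establishes (I-3).

Step 2 takes $O(\Delta\log n)$ time. Each update makes at most one call to Remove and at most one failed call to TryAdd. Each successful call is charged to the update that pushed its vertex. Every call costs $O(\Delta\log n)$ amortised time by Lemmas 4.3 and 4.4. ∎

We have proved

**Theorem A.** *An arbitrary graph can be maintained deterministically in $O(n+m)$ space, with InsertEdge and DeleteEdge in $O(\Delta\log n)$ amortised time and Chordal in constant time.*

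## 5 Clique Trees as Collections of Solid Paths

In this section $G$ is always chordal. We can now afford to store the bags explicitly, but we leave part of the tree implicit.

### 5.1 Representing the clique tree

We maintain a rooted junction tree $T$ of $G$ with $N\le n+1$ nodes. Between operations it is a clique tree. Its nodes are partitioned into downward *solid paths*. The edges on these paths are *solid*, and all others are *dashed*.

Every bag and separator is stored as a sorted array, and every bag also has a static dictionary. Each solid path is stored in a balanced search tree. A dashed edge is stored with its lower endpoint, and **its upper endpoint is not stored**. Instead we maintain two invariants:

- **(I-4)** The upper endpoint of every dashed edge $e$ is $\operatorname{top}(S(e))$.
- **(I-5)** Every vertex $v$ has a *home*: a node that contains $v$ and lies on the same solid path as $\operatorname{top}(v)$.

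We keep the dashed edges in a search tree ordered lexicographically by separator, with $O(\omega\log n)$ time per operation. Another search tree stores, for each edge $uv$ of $G$, the number $c(uv)$ of common neighbours of $u$ and $v$. The space is $O(n+m)$ by Theorem 3.2. Initially, $T$ is a star of singleton bags, rooted at its centre, with all edges dashed.

To *lift* an edge $e$ is to move its upper endpoint to $\operatorname{top}(S(e))$. Lifting a dashed edge changes nothing in memory. It only changes which tree we regard the data as representing.

**Lemma 5.1.** *Lifting an edge gives a junction tree with the same separators and the same tops.*

*Proof.* The new upper endpoint is an ancestor of the old one, so the result is a tree. The vertices occurring on both sides of $e$ are exactly those of $S(e)$, and both endpoints of the new edge contain them. So we have a junction tree in which $e$ keeps its separator. Every node keeps its bag and the separator of its parent edge. By Lemma 3.4(1), these determine the tops. ∎

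**Lemma 5.2.** *Given a clique $Q$, we can find $\operatorname{top}(Q)$ in $O(\omega\log n)$ time.*

*Proof.* If $Q$ is empty, return the root. For a vertex $v$, (I-5) lets us find $\operatorname{top}(v)$ in $O(\log n)$ time, by searching between the first node of the solid path and the home of $v$.

Start with $y=\operatorname{top}(v)$ for some $v\in Q$. For each remaining $w\in Q$, replace $y$ by $\operatorname{top}(w)$ if $w\notin B(y)$. By Lemma 3.4(2), $y$ is always the lowest top among the vertices considered, so in the end $y=\operatorname{top}(Q)$. ∎

### 5.2 Exposing and rewriting paths

We use two internal operations:

- **Cut**$(y)$: For each $v\in B(y)$ whose home is on the solid path of $y$, move the home to $y$. If $y$ has a solid edge to a child, make that edge dashed and lift it.
- **Expose**$(x)$: Call Cut$(x)$. While the solid path of $x$ does not contain the root, let $e$ be the dashed edge above it, find $y=\operatorname{top}(S(e))$, call Cut$(y)$, and make $e$ solid by concatenating the two paths.

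After Expose$(x)$, the solid path of the root ends at $x$. Let $\Phi$ be the number of heavy dashed edges. It is used only in the analysis, and is initially zero.

**Lemma 5.3.** *Expose preserves the invariants. If it makes $\ell$ iterations, it takes $O((\ell+1)\,\omega\log n)$ time and increases $\Phi$ by at most $2\log N+1-\ell$.*

*Proof.* By Lemma 5.1, no top changes, and so (I-4) is preserved. Splitting a path below $y$ can separate the home of $v$ from $\operatorname{top}(v)$ only if $y$ lies between them. In that case $v\in B(y)$, and Cut moves the home. Concatenation cannot violate (I-5). Each Cut and each iteration takes $O(\omega\log n)$ time, by Lemma 5.2.

Let $P$ be the path from the root to $x$. Only edges hanging from $P$ are lifted, and they still hang from $P$ afterwards. So $P$ does not change, and $\ell$ is the number of dashed edges on it at the start.

By Lemma 2.3, at least $\ell-\log N$ of these edges are heavy, and they all become solid. Edges inside the hanging subtrees keep their contribution to $\Phi$. At the end, at most $\log N+1$ heavy edges hang from $P$. The bound follows. ∎

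All other changes to $T$ have the following form.

**Definition 5.4.** Let $P$ be the solid path of the root. A *rewrite* replaces $P$ by a solid path $P'$ whose bags have the same union, and makes the first node of $P'$ the root. We require that the hanging subtrees can be attached to $P'$, with unchanged separators, so as to form a junction tree of the current graph. A vertex whose home was a discarded node gets a new home on $P'$. Finally, all hanging edges are lifted.

**Lemma 5.5.** *A rewrite preserves the invariants and increases $\Phi$ by $O(\log n)$.*

*Proof.* After lifting, the hanging edges satisfy (I-4) and still hang from $P'$. Every node outside $P$ keeps its bag and the separator of its parent edge. By Lemma 3.4(1), (I-4) therefore also holds inside the hanging subtrees.

A vertex that occurs on $P$ had its top and its home on $P$, and now has both on $P'$. Any other vertex occurs in just one hanging subtree, and its top and home are unchanged. This gives (I-5).

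Only the hanging edges can add to $\Phi$, and Lemma 2.3 bounds the number of heavy ones. ∎

In particular, we can make any node $x$ the root by calling Expose$(x)$ and then reversing the solid path of the root, which is a rewrite. We call this **Evert**$(x)$.

### 5.3 Implementing the operations

Call a procedure *short* if it consists of a constant number of exposes and rewrites and, outside the exposes, takes $O(\omega\log n)$ time. Evert is short.

**Lemma 5.6.** *There is a short procedure that absorbs a given node $y$ if it is redundant.*

*Proof.* Call Evert$(y)$ and then Expose$(y)$. Now $y$ is the root and all its edges are dashed. By (I-4), every dashed edge with separator $B(y)$ is incident with $y$. So one lookup among the dashed edges decides whether $y$ is redundant.

If it is, let $x$ be the lower endpoint of the edge found. Call Expose$(x)$ and replace the path $y,x$ by $x$ alone. This is a rewrite by Lemma 3.3. Only vertices of $B(y)$ can need a new home. ∎

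**Lemma 5.7.** *There are short procedures for CanInsert and for chordality-preserving insertions.*

*Proof.* Let $u$ and $v$ be non-adjacent, with set of common neighbours $X$. Evert the home of $u$ and find $b=\operatorname{top}(v)$. Then call Evert$(b)$, find $a=\operatorname{top}(u)$, and call Expose$(a)$. The solid path of the root is now the *critical path* from $b$ to $a$.

By Lemma 3.4(3), $X+v\subseteq B(b)$ and $X+u\subseteq B(a)$. Since bags are cliques, $X=B(a)\cap B(b)$, which we compute. Let $e$ be an edge of minimum weight on the critical path. By Lemma 3.6, the insertion is allowed exactly when $e$ has weight $|X|$.

To perform it, remove $e$ and reverse both parts of the path. The first part now ends at $b$, and the second starts at $a$. Concatenate them, with a new node with bag $X+u+v$ in between. This is a rewrite by Lemma 3.6. Only $a$ and $b$ can be redundant, and we tidy them by Lemma 5.6. Finally, set $c(uv)=|X|$, and increase $c(uw)$ and $c(vw)$ by one for each $w\in X$. ∎

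**Lemma 5.8.** *There are short procedures for CanDelete and for chordality-preserving deletions.*

*Proof.* Find $y=\operatorname{top}(\{u,v\})$ and let $K=B(y)$. By Lemma 3.5, the deletion is allowed exactly when $c(uv)=|K|-2$. In that case, every clique containing $u$ and $v$ is a subset of $K$, so no other node contains both.

Call Evert$(y)$ and Expose$(y)$, so that the solid path of the root is $y$ alone. Replace it by a path of two nodes, with bags $K-u$ and $K-v$. Every hanging separator omits $u$ or $v$, so it is contained in one of these bags. Attaching each hanging subtree to such a bag gives a junction tree of $G-uv$ with the same hanging separators. Hence this is a rewrite, and only vertices of $K$ need a new home.

Only the two new nodes can be redundant, and we tidy them. Finally, discard $c(uv)$, and decrease $c(uw)$ and $c(vw)$ by one for each $w\in K-u-v$. ∎

Since $\Phi$ starts at zero and is never negative, Lemmas 5.3 and 5.5 show that $q$ short procedures make $O(q\log n)$ iterations of Expose in total. Each iteration costs $O(\omega\log n)$ time. The stored bags are the maximal cliques, so we obtain

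**Theorem B.** *A chordal graph and the list of its maximal cliques can be maintained deterministically in $O(n+m)$ space, with CanInsert, CanDelete and all chordality-preserving updates in $O(\omega\log^2 n)$ amortised time.*

## 6 A Conditional Lower Bound

In the online matrix-vector problem, we are given a Boolean $d\times d$ matrix $M$ and then $d$ Boolean vectors, one at a time. Each Boolean product must be output before the next vector arrives. The OMv conjecture of Henzinger, Krinninger, Nanongkai and Saranurak [11] says that for no $\varepsilon>0$ can this be done in total time $O(d^{3-\varepsilon})$, even with error probability $1/3$.

Given $M$ and a vector $x$, define a graph $G$ on $n=2d+2$ vertices:

- The vertices $c_0,c_1,\dots,c_d$ form a clique.
- For $1\le i\le d$, a vertex $r_i$ is adjacent to $c_0$ and to each $c_j$ with $M_{ij}=0$.
- A vertex $q$ is adjacent to each $c_j$ with $x_j=1$, and not to $c_0$.

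The vertices of $G$ divide into a clique and an independent set. Such *split* graphs are chordal.

**Lemma 6.1.** *The graph $G+qr_i$ is chordal if and only if $(Mx)_i=0$.*

*Proof.* If $M_{ij}=x_j=1$, then $q,c_j,c_0,r_i$ is a hole. If there is no such $j$, then every neighbour of $q$ in $G$ is adjacent to $r_i$. The neighbours of $q$ in $G+qr_i$ then form a clique, so $q$ lies on no hole, and $G-q$ is split. ∎

We build the clique one vertex at a time and then add the edges at the vertices $r_i$. This takes $O(d^2)$ insertions. For each vector, at most $d$ updates set the neighbourhood of $q$. The graph is split throughout.

In the restricted model, $d$ calls to CanInsert then reveal $Mx$. In the general model, we replace each call by an insertion, a Chordal query and a deletion. Either way, $O(d^2)$ operations solve the whole instance. This gives

**Theorem C.** *Let $\varepsilon>0$. Unless the OMv conjecture is false, neither model admits a data structure with initialisation time $O(n^{3-\varepsilon})$ and amortised time $O(n^{1-\varepsilon})$ per operation.*

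As $\Delta$, $\omega$ and $\sqrt m$ are all at most $n$, this also excludes amortised time $\Delta^{1-\varepsilon}n^{o(1)}$, $\omega^{1-\varepsilon}n^{o(1)}$ and $m^{1/2-\varepsilon}n^{o(1)}$.

## 7 Conclusion and Open Problems

Assuming the OMv conjecture, we have determined the amortised complexity of fully dynamic chordality up to subpolynomial factors: it is linear in $n$. For the restricted model, the bounds are also tight in terms of $\omega$ and of $m$.

We have not settled the general model in terms of $m$. On sparse graphs with vertices of linear degree, Theorem A is no faster than recomputation, while the lower bound is only $m^{1/2-o(1)}$. Is update time $O(\sqrt m\operatorname{polylog} n)$ possible there? It is also open whether our bounds can be achieved in the worst case, since one update may empty a large stack. Finally, a failed trial shows that a hole exists without finding it. Can one be reported within the same time?

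## 8 Declaration of AI Usage

This paper, including its proofs, was produced by an AI language model. The proofs have not been machine-checked, and the algorithms have not been implemented.

## References

[1] N. Banerjee, V. Raman and S. R. Satti. Maintaining chordal graphs dynamically: improved upper and lower bounds. *CSR*, 2018.

[2] A. Berry, P. Heggernes and Y. Villanger. A vertex incremental approach for maintaining chordality. *Discrete Mathematics* 306, 2006.

[3] A. Berry, A. Sigayret and J. Spinrad. Faster dynamic algorithms for chordal graphs, and an application to phylogeny. *WG*, 2005.

[4] J. R. S. Blair and B. Peyton. An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation*, Springer, 1993.

[5] N. I. Christiansen and E. Rotenberg. Deterministic incremental triconnectivity in $O(\log^2 n)$ worst-case time. arXiv:2610.32721, 2026.

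[6] A. Deshpande, M. Garofalakis and M. I. Jordan. Efficient stepwise selection in decomposable models. *UAI*, 2001.

[7] D. Eppstein, Z. Galil, G. F. Italiano and T. H. Spencer. Separator based sparsification I: planarity testing and minimum spanning trees. *J. Comput. Syst. Sci.* 52, 1996.

[8] F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B* 16, 1974.

[9] P. Giudici and P. J. Green. Decomposable graphical Gaussian model determination. *Biometrika* 86, 1999.

[10] T. Hagerup, P. B. Miltersen and R. Pagh. Deterministic dictionaries. *J. Algorithms* 41, 2001.

[11] M. Henzinger, S. Krinninger, D. Nanongkai and T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. *STOC*, 2015.

[12] J. Holm and E. Rotenberg. Worst-case polylog incremental SPQR-trees: embeddings, planarity, and triconnectivity. *SODA*, 2020.

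[13] L. Ibarra. Fully dynamic algorithms for chordal graphs and split graphs. *ACM Trans. Algorithms* 4(4), 2008. Preliminary version in *SODA*, 1999.

[14] T. Korhonen. Dynamic treewidth in logarithmic time. arXiv:2504.02790, 2025.

[15] M. Mezzini. Fully dynamic algorithm for chordal graphs with $O(1)$ query-time and $O(n^2)$ update-time. *Theoret. Comput. Sci.* 445, 2012.

[16] D. J. Rose, R. E. Tarjan and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5, 1976.

[17] D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 1983.

[18] R. E. Tarjan and M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.* 13, 1984.

[19] M. T. I. Thonmay and G. Morse. How rigid is maximum cardinality search? Stability and locality of MCS orderings under edge updates, verified in Lean. arXiv:2611.18369, 2026.
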